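\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathbf T}
\newcommand{\M}{\mathcal M}
\newcommand{\Sol}{\mathcal S}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dd}{\mathsf d}

\title{Deterministic Equations for Spatial Evolutionary Games\\ with Discontinuous Revision Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang, Katsoulakis and Rey-Bellet approximated spatial strategy revision processes by integro-differential equations, assuming Lipschitz revision rates. This assumption excludes best responses. We show that it is generically unnecessary. For every game, in every dimension, and for every revision rule of bounded variation, the approximation holds on all finite time intervals for a residual set of interaction kernels and initial profiles. Genericity of the kernel cannot be dropped. We give a five-strategy game in which, for every smooth kernel on the circle that is positive at the origin, the best response process has no deterministic limit on an open set of initial profiles. We also obtain the optimal error bound under an averaged condition that allows discontinuous rates.
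\end{abstract}

\section{Introduction}

Many economic decisions are governed by thresholds. A firm adopts a standard once enough of its partners have done so, and a household moves once its neighborhood has changed enough. The basic models of local interaction therefore let agents play best responses \citep{Ellison,Blume}, and the probability of switching is a discontinuous function of what the neighbors do. Our goal is to decide when a large population of this kind is described by a deterministic equation.

For uniform interactions the approximation by ordinary differential equations is classical \citep{Kurtz,BW}. \citet{HKR}, hereafter HKR, extended it to long-range spatial interactions, building on \citet{Comets} and \citet{DOPT}. Their main theorem states that on finite time intervals the density $f_t(u,i)$ of strategy $i$ at location $u$ follows the integro-differential equation (IDE)
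\begin{equation}\label{eq:HKR}
\partial_t f_t(u,i)=\sum_k \mathbf c(u,k,i,f_t)f_t(u,k)-f_t(u,i)\sum_k \mathbf c(u,i,k,f_t).
\end{equation}
Their hypothesis (C3) is that $\mathbf c$ is Lipschitz in $f$, uniformly in $u$. Later work covers graphons \citep{KHT} and general weighted networks with explicit error bounds \citep{SK,HK}. For rates that are polynomial in the neighbors' states, \citet{KR} obtain the sharp order of the bias. All these results use Lipschitz rates.

Less is known for discontinuous rates. With uniform interactions the process stays near the solution set of a differential inclusion \citep{GG,RS}, which may contain many paths. The closest spatial result we know is that of \citet{HS}. They treat the Schelling model with independent initial types at the scale of the initial fluctuations. There the initial field is Gaussian and rougher than anything the dynamics adds to it, and they prove almost sure uniqueness through a bound on occupation densities. \citet{BT} add Glauber and Kawasaki moves to the Schelling model. They obtain a discontinuous reaction-diffusion equation, with examples of non-uniqueness and a local uniqueness result. In the scaling of HKR the initial field and the effect of the dynamics have the same regularity, so the dynamics can erase an irregularity that is present initially.

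The statement one would most like is that (C3) can be deleted for every game and every kernel, at least for typical initial profiles. We show that this is false, and that it becomes true when the kernel is typical too.
\begin{itemize}
\item With no continuity assumption, the process concentrates exponentially fast on the solutions of an integro-differential inclusion (Theorem \ref{thm:incl}).
\item For every rule of bounded variation, the HKR limit holds for generic kernels and initial profiles (Theorem \ref{thm:gen}). It also holds for \emph{every} kernel and profile after a generic location-dependent perturbation (Theorem \ref{thm:land}).
\item For every smooth kernel on the circle that is positive at the origin, it fails for best responses on an open set of profiles (Theorem \ref{thm:fail}).
\item Under an averaged form of (C3), it holds with the optimal error bound (Theorem \ref{thm:rate}).
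\end{itemize}
Theorems \ref{thm:gen} and \ref{thm:fail} are the main contributions. Theorem \ref{thm:incl} is a spatial version of the results of \citet{GG} and \citet{RS}.

``Generic'' is meant in the sense of Baire, and generic continuous kernels are not smooth. The game in Theorem \ref{thm:fail} has payoff ties. For a fixed smooth kernel we do not know whether typical profiles have a deterministic limit when the payoffs are generic, or when the kernel is radial and $d\ge2$. Nor do we know how far bounded variation can be weakened.

Several tools are borrowed. The category argument for generic uniqueness goes back to \citet{Orlicz}, and treating fast oscillations as extra variables is the idea of two-scale convergence \citep{Allaire}. Our uniqueness criterion is an occupation density bound of the kind used by \citet{HS}. Theorem \ref{thm:land} is in the spirit of regularization by irregular perturbations \citep{CG}. The new step is the inductive construction in Proposition \ref{prop:big}.

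Section 2 describes the model and states the results. Section 3 discusses best responses in two examples. The proofs are in the appendix.

\section{Spatial Evolutionary Games}

\subsection{Strategy revision processes}

Let $S$ be a set of $r+1\ge2$ strategies, $\Delta\subset\mathbb R^S$ the simplex with vertices $e_i$, and $H_0=\{w\in\mathbb R^S:\sum_iw_i=0\}$. Vectors are rows and $|\cdot|$ is their $\ell^1$ norm. Let $1/\gamma$ be an integer. There are $N=\gamma^{-d}$ agents, one at each site of $\T^{d,\gamma}=(\gamma\mathbb Z/\mathbb Z)^d\subset\T^d$. The configuration $\sigma_t$ is the Markov process with generator
\[
L^\gamma g(\sigma)=\sum_{x}\sum_{k\ne\sigma(x)}c^\gamma(x,\sigma,k)\big(g(\sigma^{x,k})-g(\sigma)\big),\qquad 0\le c^\gamma\le M,
\]
where $\sigma^{x,k}$ is $\sigma$ with the strategy at $x$ changed to $k$.

Let $\mathcal J$ be the set of continuous kernels $J\ge0$ on $\T^d$ with $\int J=1$, equipped with the uniform norm. Given $J\in\mathcal J$, the agent at $x$ observes the \emph{local field}
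\[
m_\sigma(x)=\frac{\sum_yJ(x-y)e_{\sigma(y)}}{\sum_yJ(y)}\in\Delta .
\]
A \emph{revision rule} is a family of functions $Q_{ik}:\Delta\to[0,M]$, $i\ne k$. It defines the rates
\begin{equation}\label{eq:rule}
c^\gamma(x,\sigma,k)=Q_{\sigma(x)k}(m_\sigma(x)).
\end{equation}
The diagonal entries of a rate matrix are always chosen so that its rows sum to zero.

Let $\omega(m,\epsilon)$ be the largest oscillation of an entry $Q_{ik}$, $i\neq k$, on $\{m'\in\Delta:|m'-m|<\epsilon\}$. We say that $Q$ has \emph{bounded variation} if, for some $V$,
\begin{equation}\tag{BV}
\int_\Delta\omega(m,\epsilon)\,dm\le V\epsilon\qquad\text{for all }\epsilon>0 .
\end{equation}

\medskip\noindent\underline{\textbf{Examples of Rates}}

\medskip\noindent Given a payoff matrix $a$, put $a_i(m)=\sum_ja(i,j)m_j$. The following rules satisfy (BV); see Section \ref{app:incl}.
\begin{itemize}
\item \textbf{Best response:} $Q_{ik}(m)=B_k(m)$, where $B(m)$ is the uniform distribution on the maximizers of $k\mapsto a_k(m)$.
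\item \textbf{Targeting, comparing and imitative rules:} $Q_{ik}=F(a_k)$, $F(a_k-a_i)$, $m_kF(a_k)$ or $m_kF(a_k-a_i)$, where $F\ge0$ has locally bounded variation. Any monotone $F$ is allowed. The last rule with $F=\mathbf 1_{(0,\infty)}$ is ``imitate if better''.
\item \textbf{Lipschitz rules,} such as the logit rule.
\end{itemize}

\subsection{Mesoscopic scaling and the limiting inclusion}

The empirical measure is $\pi^\gamma(\sigma)=N^{-1}\sum_x\delta_{(x,\sigma(x))}$, and we write $\pi^\gamma_t=\pi^\gamma(\sigma_t)$. Let $\M$ be the set of measurable \emph{profiles} $f:\T^d\to\Delta$, identified with the measures $f(u,i)\,du$. Fix a metric $\dd$ for weak convergence of probability measures on $\T^d\times S$. Then $\M$ is compact. Paths are compared in the metric $\sup_{t\le T}\dd$.

In place of a limiting rate we use two functions $0\le c^-\le c^+\le M$ of $(u,i,k,f)$. They are respectively lower and upper semicontinuous in $(u,f)\in\T^d\times\M$, and satisfy:

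\medskip\noindent\textbf{(E)} If $\gamma\to0$, $x\to u$, $\sigma(x)=i$ and $\pi^\gamma(\sigma)\to f$, then every limit point of $c^\gamma(x,\sigma,k)$ lies in $[c^-(u,i,k,f),c^+(u,i,k,f)]$.

\medskip\noindent This does not restrict the rates, since we may take their lower and upper limits. For the rates \eqref{eq:rule} we always take $c^\pm=Q^\pm_{ik}(J*f(u))$, where $Q^-$ and $Q^+$ are the lower and upper semicontinuous envelopes of $Q$.

\begin{definition}[Solutions]
A path $(f_t)_{t\le T}$ in $\M$ is a \emph{solution} if there are measurable rate matrices $q_t(u)$ such that, almost everywhere,
\begin{equation}\label{eq:incl}
f_t(u)=f_0(u)+\int_0^tf_s(u)q_s(u)\,ds,\qquad c^-(u,i,k,f_t)\le q_t(u,i,k)\le c^+(u,i,k,f_t)
\end{equation}
for $i\ne k$. The set of solutions starting from $f_0$ is $\Sol_T(f_0)$.
\end{definition}

By changing $q$ on a null set, we may assume that the inequalities hold everywhere.

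\begin{definition}[Regular pairs]
Given $Q$, a pair $(J,f_0)$ is \emph{regular} if, for every $T$, there is exactly one solution $f$, and $Q$ is continuous at $J*f_t(u)$ for almost every $(t,u)$.
\end{definition}

For a regular pair, $f$ solves the equation \eqref{eq:HKR} itself, which here reads
\begin{equation}\label{eq:IDE}
\partial_tf_t(u)=f_t(u)\,Q\big(J*f_t(u)\big).
\end{equation}

\subsection{Main results}

\begin{theorem}[Arbitrary Bounded Rates]\label{thm:incl}
Assume \textup{(E)}, and let $f_0\in\M$ and $T>0$. Then $\Sol_T(f_0)$ is nonempty and compact. For every $\epsilon>0$ there are $\delta,C>0$ such that, if $\gamma<\delta$ and $\dd(\pi_0^\gamma,f_0)<\delta$, then
\[
\PP\Big\{\inf_{f\in\Sol_T(f_0)}\ \sup_{t\le T}\dd(\pi_t^\gamma,f_t)>\epsilon\Big\}\le Ce^{-N/C}.
\]
In particular, if the solution $f$ is unique and $\pi_0^\gamma\to f_0$ in probability, then $\pi^\gamma_t\to f_t$ in probability, uniformly for $t\le T$.
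\end{theorem}

In the setting of HKR, with $\mathbf c$ continuous in $(u,\pi)$ as their proof also requires, we have $c^-=c^+=\mathbf c$, and (C3) gives uniqueness. Their periodic theorem is therefore a special case. Fixed boundary conditions correspond to rates that vanish outside a region whose boundary is a null set.

The real question is whether the solution is unique.

\begin{theorem}[Generic Kernels and Profiles]\label{thm:gen}
Let $d\ge1$ and let $Q$ satisfy \textup{(BV)}. The regular pairs form a dense $G_\delta$ subset of $\mathcal J\times\M$. The regular pairs with continuous $f_0$ form a dense $G_\delta$ subset of $\mathcal J\times C(\T^d,\Delta)$ for the uniform norms.

For every regular pair, if $\pi_0^\gamma\to f_0$ in probability, then $\pi^\gamma_t$ converges in probability, uniformly on every finite time interval, to the unique solution of \eqref{eq:IDE}.
\end{theorem}

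The same proof applies within the class of even kernels, or of kernels supported in a given ball.

To keep a prescribed kernel, one can perturb the environment instead. Suppose that $Q$ is defined and bounded on the affine hull of $\Delta$, and satisfies (BV) on its bounded subsets. Given $h\in C(\T^d,H_0)$, let the agent at $x$ use the rates $Q(m_\sigma(x)+h(x))$, and replace $J*f$ by $J*f+h$ above. For best responses this adds the local preference $\sum_ja(i,j)h(x,j)$ to the payoff of $i$.

\begin{theorem}[Generic Local Preferences]\label{thm:land}
For every such $Q$ and every $J\in\mathcal J$, there is a dense $G_\delta$ set of $h\in C(\T^d,H_0)$ for which $(J,f_0)$ is regular for all $f_0\in\M$.
\end{theorem}

Without such a perturbation, the kernel in Theorem \ref{thm:gen} cannot be prescribed.

\begin{theorem}[Failure for Smooth Kernels]\label{thm:fail}
Consider the best response rule in the five-strategy game \eqref{eq:game}. Let $J\in\mathcal J$ depend only on the first coordinate, which is no restriction if $d=1$. Assume that $J$ has a H\"older continuous derivative and that $J(0)>0$.

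There is a nonempty open set $\mathcal O\subset\M$, containing constant profiles, with the following property. If $\pi_0^\gamma\to f_0\in\mathcal O$ in probability, then no subsequence of $\pi^\gamma_6$ converges in probability to a deterministic limit.
\end{theorem}

This covers the periodized Gaussian kernels on the circle, and uniform interactions in every dimension.

Finally we estimate the error. A solution satisfies the \emph{averaged Lipschitz condition} if, for some $K\in L^1(0,T)$,
\begin{equation}\tag{AL}
\int_{\T^d}\omega\big(J*f_t(u),\epsilon\big)\,du\le K(t)\,\epsilon\qquad\text{for all $\epsilon>0$ and almost all }t\le T .
\end{equation}
This is automatic for Lipschitz $Q$. For best responses it holds if $J$ is $C^1$ and, whenever $a_i-a_k$ is nonconstant on $\Delta$, the function $u\mapsto(a_i-a_k)(J*f_t(u))$ has no critical zero for $t\le T$.

\begin{theorem}[Optimal Error Bound]\label{thm:rate}
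Let $J$ be Lipschitz, and let $f$ be a solution satisfying \textup{(AL)}. Let the initial strategies be independent, the law of $\sigma_0(x)$ being the average of $f_0$ over $x+[0,\gamma)^d$. Then $f$ is the only solution starting from $f_0$. Moreover there is $C$ such that, for every $1$-Lipschitz $g:\T^d\times S\to[-1,1]$ and every $\epsilon\ge C\gamma$,
\[
\PP\Big\{\sup_{t\le T}|\langle\pi^\gamma_t-f_t,g\rangle|>\epsilon\Big\}\le Ce^{-N\epsilon^2/C}.
\]
\end{theorem}

The error is thus of order $\gamma^{d/2}+\gamma$. Both terms are present already at $t=0$. The first comes from binomial fluctuations, and the second from taking $g$ to be the distance to the lattice. For Lipschitz rules, exponential bounds of this kind are due to \citet{BW} and \citet{SK}.

\subsection{Heuristic explanation of generic uniqueness}

This subsection only motivates the proof of Theorem \ref{thm:gen}.

Uniqueness can fail when too many agents are close to a tie. Add to $f_0$ a rapid oscillation of amplitude $\alpha$, and add to $J$ a small oscillation of the same frequency. The local field then varies from place to place, so few agents are close to a tie.

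The dynamics may destroy this oscillation. Since the rates are bounded, doing so takes a time of order $\alpha$. Meanwhile, a second oscillation with a much smaller coefficient in $J$ is hardly noticed by the agents. It survives, and it takes over when the first has gone.

About $T/\alpha$ oscillations therefore protect the solution up to time $T$. They are orthogonal, so their total size is of order $\alpha\sqrt{T/\alpha}=\sqrt{\alpha T}$. This tends to zero with $\alpha$, although the time of protection stays fixed.

\section{Best Responses and Equilibrium Selection}

\subsection{Example: Two-strategy games}

With two strategies one can keep the kernel fixed. Suppose that $a_1(m)-a_2(m)=\beta(m_1-\zeta)$ with $\beta\ne0$, and put $p_t=f_t(\cdot,1)$. Every solution for the best response rule satisfies
\begin{equation}\label{eq:two}
\partial_tp=b-p,\qquad 0\le b\le1,\qquad
b=\begin{cases}1&\text{where }\beta(J*p-\zeta)>0,\\ 0&\text{where }\beta(J*p-\zeta)<0.\end{cases}
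\end{equation}

\begin{proposition}[Two Strategies]\label{prop:two}
\textup{(a)} Let $\beta>0$ and $J\in\mathcal J$. For every $p_0$, the solution starting from $p_0+y$ is unique for all but countably many of the constants $y$ with $0\le p_0+y\le1$.

\textup{(b)} Let $\beta<0$, and let all Fourier coefficients of $J$ be positive. Then the solution is unique for every $p_0$.
\end{proposition}

Part (a) adapts the countability argument for the fattening of fronts \citep[see][]{BSS}, and part (b) is the usual monotone operator estimate. Together with Theorem \ref{thm:incl}, they cover coordination and anti-coordination games with Gaussian kernels in every dimension.

Some profiles must be excluded for every kernel. If $\beta>0$ and $p_0\equiv\zeta\in(0,1)$, then both $\zeta e^{-t}$ and $1-(1-\zeta)e^{-t}$ are solutions.

\subsection{Example: A game with no deterministic limit}

Order the strategies as $*,0\mathrm E,1\mathrm E,0\mathrm L,1\mathrm L$, and let
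\begin{equation}\label{eq:game}
a=\begin{pmatrix}-1&-1&-1&-1&-1\\0&0&0&0&0\\2&0&-1&0&1\\-39&1&1&1&1\\-37&1&0&1&2\end{pmatrix}.
\end{equation}
The strategy $*$ is strictly dominated. The other four strategies combine two independent choices. The digit $1$ is better than $0$ when
\[
\ell(m)=2m_*-m_{1\mathrm E}+m_{1\mathrm L}
\]
is positive, and the letter $\mathrm L$ is better than $\mathrm E$ when $m_*<1/40$. The share of $*$ decays exponentially and acts as a clock.

Early on, agents in the region $\{\ell>0\}$ choose $1\mathrm E$, which lowers $\ell$. For a smooth kernel the width of this region is at least of the order of the square root of $\max\ell$. Hence $\max\ell$ reaches zero in finite time and stays there.

Later, agents in that region choose $1\mathrm L$, which raises $\ell$. The maximum then behaves like a solution of $y'=\sqrt y$ with $y(0)=0$. Microscopic fluctuations decide when it leaves zero. Section \ref{app:fail} makes this argument rigorous.

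\appendix
\section{Appendix}

\subsection{Strategy revision rates and proof of Theorem \ref{thm:incl}}\label{app:incl}

\noindent\underline{\textbf{Strategy Revision Rates}}

\medskip\noindent Lipschitz functions satisfy (BV), and (BV) is preserved by sums and products of bounded functions. A nonconstant affine function maps Lebesgue measure on $\Delta$ to a measure with bounded density. By Fubini's theorem, the oscillation of $F$ on $[s-\epsilon,s+\epsilon]$ has integral in $s$ at most $2\epsilon\operatorname{Var}F$. Thus $F$ composed with an affine function satisfies (BV). Finally, $B$ is locally constant outside finitely many hyperplanes. This covers all the examples.

\medskip\noindent\underline{\textbf{Convergence}}

\begin{lemma}[Closure]\label{lem:clos}
Let $X$ be a torus and let $\mu_n$ be probability measures converging weakly to Lebesgue measure on $X$. Let $f^n_t(x)\in\Delta$ and rate matrices $q^n_t(x)$ with off-diagonal entries in $[0,M]$ be Borel functions. Suppose that for every $g\in C(X,\mathbb R^S)$,
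\begin{equation}\label{eq:approx}
\sup_{t\le T}\Big|\int_X\Big(f^n_t-f^n_0-\int_0^tf^n_sq^n_s\,ds\Big)\cdot g\,d\mu_n\Big|\longrightarrow0 .
\end{equation}
Then, along a subsequence, $f^n_t\mu_n\to f_t\,dx$ weakly and uniformly in $t$, where $f_t=f_0+\int_0^tf_sq_s\,ds$ for some rate matrices $q$.

Moreover, for $k\ne i$ and almost every $(t,x)$ with $f_t(x,i)>0$, the number $q_t(x,i,k)$ lies between the lower and upper limits of $q^n_{t'}(x',i,k)$. These limits are taken as $n\to\infty$ along the subsequence and $(t',x')\to(t,x)$, with $x'\in\operatorname{supp}\mu_n$ and $f^n_{t'}(x',i)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:approx}, the functions $t\mapsto\int f^n_t\cdot g\,d\mu_n$ are within $o(1)$ of functions with a common Lipschitz constant. The Arzel\`a--Ascoli theorem and a diagonal argument give uniform convergence to a continuous path of measures. Their $X$-marginal is Lebesgue measure, so they have densities $f_t(x)\in\Delta$.

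Fix $i\ne k$. Let $\lambda_n$ be the image of $f^n_t(x,i)\,dt\,\mu_n(dx)$ under $(t,x)\mapsto(t,x,q^n_t(x,i,k))$. Along a further subsequence $\lambda_n\to\lambda$, and the $(t,x)$-marginal of $\lambda$ is $f_t(x,i)\,dt\,dx$. Let $q_t(x,i,k)$ be the conditional mean of the last coordinate under $\lambda$. Then
\[
f^n_t(x,i)q^n_t(x,i,k)\,dt\,\mu_n(dx)\longrightarrow f_t(x,i)q_t(x,i,k)\,dt\,dx ,
\]
so \eqref{eq:approx} gives the equation. Every point of $\operatorname{supp}\lambda$ is a limit of points of $\operatorname{supp}\lambda_n$, which gives the bounds on $q$.
\end{proof}

Where $f_t(x,i)=0$, the $i$th row of $q$ does not enter the equation, and we give it any admissible value.

\begin{proof}[Proof of Theorem \ref{thm:incl}]
Let $\mu_\gamma$ be uniform on $\T^{d,\gamma}$. Put $f^\gamma_t(x)=e_{\sigma_t(x)}$, and $q^\gamma_t(x,i,k)=c^\gamma(x,\sigma_t,k)$ for $i=\sigma_t(x)$, the other rows being zero. The integral in \eqref{eq:approx} is then a martingale $M^g_t$. Its jumps are at most $2\|g\|_\infty/N$ and occur at total rate at most $rMN$. The exponential martingale inequality \citep[Proposition 8.8]{DN} gives, for each $\delta>0$,
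\begin{equation}\label{eq:mart}
\PP\{\sup_{t\le T}|M^g_t|>\delta\}\le2e^{-cN},\qquad c=c(g,\delta,T)>0 .
\end{equation}

Let $(g_l)$ be dense in $C(\T^d,\mathbb R^S)$. Call a path \emph{$n$-good} if $\gamma<1/n$, $\dd(\pi_0^\gamma,f_0)<1/n$ and $\sup_t|M^{g_l}_t|\le1/n$ for all $l\le n$. By Lemma \ref{lem:clos} and (E), any sequence of $n$-good paths with $n\to\infty$ has a subsequence converging to an element of $\Sol_T(f_0)$.

Every profile is a limit of empirical measures, so such paths exist by \eqref{eq:mart}. Hence $\Sol_T(f_0)\ne\emptyset$. It also follows that, for some $n$, every $n$-good path is within $\epsilon$ of $\Sol_T(f_0)$. A union bound in \eqref{eq:mart} gives the estimate. Compactness follows from Lemma \ref{lem:clos} and the semicontinuity of $c^\pm$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:gen} and \ref{thm:land}}

We use the inclusion \eqref{eq:incl} with the rule $Q$ on tori of any dimension. Solutions always exist, by Theorem \ref{thm:incl}. Put $\bar M=2rM$, so that $|wq|\le\bar M|w|$ for every admissible $q$. The function $\omega_0(m)=\lim_{\epsilon\downarrow0}\omega(m,\epsilon)$ is upper semicontinuous, and it vanishes exactly where $Q$ is continuous. For a solution $f$ set
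\[
I(f)=\int_0^T\!\!\int\omega_0(J*f_t(x))\,dx\,dt .
\]

\medskip\noindent\underline{\textbf{Stability and Uniqueness}}

\begin{lemma}[Stability]\label{lem:stab}
Let $X$ and $\mu_n$ be as in Lemma \ref{lem:clos}, and let $J_n\to J$ in $C(X)$, where $J$ is a kernel. Suppose that $f^n$ solves the inclusion on $\operatorname{supp}\mu_n$ with the field
\[
v^n_t(x)=\int J_n(x-y)f^n_t(y)\,\mu_n(dy).
\]
Then a subsequence converges to a solution $f$ on $X$ with kernel $J$. Along it,
\[
\limsup_n\int_0^T\!\!\int\omega_0(v^n_t)\,d\mu_n\,dt\le I(f).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:clos}. The translates of $J$ form a compact subset of $C(X)$, so $v^n\to J*f$ uniformly in $(t,x)$. The semicontinuity of $Q^\pm$ shows that $f$ is a solution. The law of $v^n$ under $dt\,d\mu_n$ converges weakly to that of $J*f$, and $\omega_0$ is bounded and upper semicontinuous. This gives the last assertion.
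\end{proof}

\begin{lemma}[Uniqueness]\label{lem:uniq}
A solution $f$ satisfying \textup{(AL)} is the only solution with its initial profile, and $I(f)=0$.
\end{lemma}

\begin{proof}
Let $f'$ be another solution, with rates $q'$, and put $D(t)=\|f_t-f'_t\|_{L^1}$. The two fields differ by at most $\|J\|_\infty D(t)$. Hence the off-diagonal entries of $q$ and $q'$ differ by at most $\omega(J*f_t,\epsilon)$ for every $\epsilon>\|J\|_\infty D(t)$.

We have $\partial_t(f-f')=(f-f')q'+f(q-q')$, and stochastic matrices contract the norm $|\cdot|$. Therefore
\[
D(t)\le2r\|J\|_\infty\int_0^tK(s)D(s)\,ds ,
\]
and $D=0$ by Gronwall's lemma. Letting $\epsilon\downarrow0$ in (AL) gives $I(f)=0$.
\end{proof}

\noindent\underline{\textbf{Oscillations}}

\medskip\noindent Put $p=r(2r+1)$ and $\chi(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Consider a list $z_1,\dots,z_p$ in the complexification of $H_0$. We say that it has \emph{strength $s$} if, for every real linear functional $\xi$ on $H_0$ of norm one, at least $2r+1$ of the numbers $|\xi(z_j)|$ are at least $s$. Moving each $z_j$ by at most $s'$ lowers the strength by at most $s'$.

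Let $w_1,\dots,w_p$ list a basis of unit vectors of $H_0$, each repeated $2r+1$ times. This list has some strength $\kappa>0$.

\begin{lemma}[Bounded Density]\label{lem:dens}
Let $z_1,\dots,z_p$ have strength $s>0$, let $b>0$, and let the $\theta_j$ be independent and uniform on $\T$. Then $b\sum_j\operatorname{Re}(z_j\chi(\theta_j))$ has a density on $H_0$ bounded by $C_r(bs)^{-r}$.
\end{lemma}

\begin{proof}
The characteristic function is $\prod_j\mathsf J_0(b|\xi(z_j)|)$, where the Bessel function satisfies $|\mathsf J_0(y)|\le\min(1,y^{-1/2})$. Its modulus is at most $\min(1,(bs\|\xi\|)^{-r-1/2})$, which is integrable in dimension $r$. Apply Fourier inversion.
\end{proof}

\begin{proposition}[Uniqueness on an Enlarged Torus]\label{prop:big}
Assume \textup{(BV)}. Let $J\in\mathcal J$, $T>0$ and $0<\eta<1$, and let $f_0(u,i)\ge\delta>0$ for all $u,i$. There are an integer $\bar p$, numbers $b_j>0$ with $\sum_{j\le\bar p}b_j\le\eta$, and a profile $F_0$ on $\T^d\times\T^{\bar p}$ with $|F_0(u,\theta)-f_0(u)|\le\delta$, such that the following holds. For the kernel
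\begin{equation}\label{eq:bigJ}
\mathbf J(u,\theta)=J(u)\Big(1+\sum_jb_j\cos2\pi\theta_j\Big),
\end{equation}
there is a solution on $[0,T]$ that starts from $F_0$ and satisfies \textup{(AL)}.
\end{proposition}

\begin{proof}
\emph{Step 1: the field.} For a kernel of the form \eqref{eq:bigJ} and any solution $F$,
\begin{equation}\label{eq:field}
\mathbf J*F_t(u,\theta)=\bar v_t(u)+\sum_jb_j\operatorname{Re}\big(z_j(t,u)\chi(\theta_j)\big),
\end{equation}
where $\bar v_t$ does not depend on $\theta$ and
\[
z_j(t,u)=\iint J(u-u')F_t(u',\theta')\chi(-\theta'_j)\,du'\,d\theta' .
\]
The $z_j$ lie in the complexification of $H_0$, and $|\partial_tz_j|\le\bar M$.

We add the angles in blocks of $p$, with one value of $b$ for each block. A block has \emph{strength $s$ at time $t$} if its list of vectors $z_j(t,u)$ has strength $s$ for every $u$.

Suppose there is $s>0$ such that at each time some block has strength $s$. Fix $t$ and $u$, and condition on the angles outside that block. By Lemma \ref{lem:dens}, the field \eqref{eq:field} has a density in $\Delta$ with a bound independent of $(t,u)$. Then (BV) gives (AL) with constant $K$.

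\emph{Step 2: the induction hypothesis.} Put $\Gamma=pe^{\bar MT}$. Choose $\alpha>0$ so small that, with $\tau=\kappa\alpha/(16\bar M)$,
\begin{equation}\label{eq:alpha}
\alpha\Gamma\le\frac\delta2,\qquad \frac{4(r+1)}{\delta^2}\,\frac T\tau\,(\alpha\Gamma)^2\le\frac12 .
\end{equation}
This is possible because $\alpha^2/\tau\to0$ as $\alpha\to0$.

Starting from $F^0=f_0$, we construct a kernel with $n$ blocks and an initial profile $F^n$ on $\T^d\times\T^{np}$ with the following properties.
\begin{enumerate}
\item[(i)] $|F^n-f_0|\le\delta$. For each $u$, the sequence $F^0(u),F^1(u,\cdot),\dots,F^n(u,\cdot)$ is a martingale in the successive blocks of angles, with increments bounded by $\alpha\Gamma$.
\item[(ii)] There is $s_n>0$ such that, for every solution starting from $F^n$ and every $t\in(0,n\tau]$, some block has strength $s_n$ at time $t$.
\end{enumerate}
For $n=0$ there is nothing to prove, and we set $s_0=1$. We stop as soon as $n\tau\ge T$. Step 1 then completes the proof.

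\emph{Step 3: the new initial profile.} Suppose that (i) and (ii) hold and $n\tau<T$. Write $x=(u,\theta)\in\T^d\times\T^{np}$. By Step 1 and Lemma \ref{lem:uniq}, the solution on $[0,n\tau]$ is unique. It has the form $F^n(x)P_t(x)$, where $\partial_tP_t=P_tq_t$ and $P_0$ is the identity. The matrix $P=P_{n\tau}$ is invertible, $P^{-1}$ preserves $H_0$, and $|wP^{-1}|\le e^{\bar MT}|w|$.

Let $A=\{x:|F^n(x)-f_0(u)|\le\delta/2\}$. For $\varphi\in\T^p$ define
\[
F^{n+1}(x,\varphi)=F^n(x)+\alpha\mathbf 1_A(x)\sum_{j=1}^p\cos(2\pi\varphi_j)\,w_jP(x)^{-1}.
\]
The increment has mean zero in $\varphi$ and norm at most $\alpha\Gamma\le\delta/2$, and it vanishes outside $A$. Hence (i) holds for $n+1$, and $F^{n+1}$ takes values in $\Delta$.

Orthogonality of martingale increments gives
\[
\int|F^n(u,\theta)-f_0(u)|^2\,d\theta\le(r+1)\,n\,(\alpha\Gamma)^2 .
\]
By Chebyshev's inequality and \eqref{eq:alpha},
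\begin{equation}\label{eq:half}
\int\mathbf 1_A(u,\theta)\,d\theta\ge\frac12\qquad\text{for every }u .
\end{equation}

\emph{Step 4: the new block with coefficient zero.} First give the new block the coefficient $b=0$, and put $G_t(x,\varphi)=F^{n+1}(x,\varphi)P_t(x)$. The average of $G_t$ over $\varphi$ is $F^nP_t$. Thus $G$ has the same field as before, and the same $z_j$ in the old blocks. It is therefore a solution on $[0,n\tau]$ satisfying (AL), and by Lemma \ref{lem:uniq} it is the only one.

At time $n\tau$ the factors $P^{-1}$ and $P$ cancel, so in the new block
\[
z_j(n\tau,u)=\frac\alpha2\,w_j\iint J(u-u')\mathbf 1_A(u',\theta)\,du'\,d\theta .
\]
By \eqref{eq:half}, this block has strength $\kappa\alpha/4$ at time $n\tau$.

\emph{Step 5: a small positive coefficient.} By Lemma \ref{lem:stab} and the uniqueness of $G$, all solutions starting from $F^{n+1}$ converge to $G$ on $[0,n\tau]$ as $b\downarrow0$. Since $J$ is continuous, their $z_j$ converge uniformly in $(t,u)$.

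Choose $0<b\le2^{-n-1}\eta/p$ so small that, for every solution, all the $z_j$ are within $\min(s_n/2,\kappa\alpha/8)$ of those of $G$ on $[0,n\tau]$. At each time in $(0,n\tau]$ some old block then has strength $s_n/2$. The new block has strength $\kappa\alpha/8$ at time $n\tau$. Since $|\partial_tz_j|\le\bar M$, it keeps strength
\[
\frac{\kappa\alpha}8-\bar M\tau=\frac{\kappa\alpha}{16}
\]
throughout $[n\tau,(n+1)\tau]$. This proves (ii) for $n+1$.
\end{proof}

\noindent\underline{\textbf{Return to the Original Torus}}

\medskip\noindent Define the injective homomorphism
\[
\iota_n:\T^d\to\T^d\times\T^{\bar p},\qquad\iota_n(u)=(u,nu_1,n^2u_1,\dots,n^{\bar p}u_1),
\]
and let $\mu_n$ be the image of Lebesgue measure under $\iota_n$. Any nontrivial character of the enlarged torus is nontrivial on the image of $\iota_n$ for large $n$. Hence $\mu_n$ converges weakly to Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
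Define
\[
\mathcal D_T(J,f_0)=\operatorname{diam}\Sol_T(f_0)+\sup_{f\in\Sol_T(f_0)}I(f).
\]
By Lemma \ref{lem:stab}, $\mathcal D_T$ is upper semicontinuous on $\mathcal J\times\M$. The set of regular pairs is the intersection of the open sets $\{\mathcal D_T<1/l\}$ over the positive integers $T$ and $l$. Continuous profiles are dense in $\M$. By Baire's theorem, it suffices to show that each of these open sets is dense in $\mathcal J\times C(\T^d,\Delta)$.

Fix $J$ and a continuous $f_0$ with values in the interior of $\Delta$; such profiles are uniformly dense. Apply Proposition \ref{prop:big} with $\eta$ and $\delta$ small. By Lemma \ref{lem:uniq}, the enlarged problem has a unique solution $F$, and $I(F)=0$. Put
\[
Z_n=\int\mathbf J\,d\mu_n,\qquad J_n=Z_n^{-1}\,\mathbf J\circ\iota_n\in\mathcal J .
\]
Then $Z_n\to1$ and $\|J_n-J\|_\infty\le\eta\|J\|_\infty+o(1)$. Note that $J_n$ has the same support as $J$, and is even if $J$ is.

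By mollification, approximate $F_0-f_0$ in $L^1$ by continuous functions $R_k$ with values in $\{w\in H_0:|w|\le\delta\}$. If $k(n)\to\infty$ slowly enough, then $(f_0+R_{k(n)})\mu_n\to F_0\,dx$ weakly. The profile $f_0^n=f_0+R_{k(n)}\circ\iota_n$ is continuous, and $\|f_0^n-f_0\|_\infty\le\delta$.

Let $f^n$ be any solution for $(J_n,f^n_0)$, and transport it to $\operatorname{supp}\mu_n$ by $\iota_n$. Since $\iota_n$ is a homomorphism, the transported path satisfies the hypothesis of Lemma \ref{lem:stab} with the kernels $Z_n^{-1}\mathbf J$. Every limit point therefore equals $F$. Projecting to $\T^d$, we see that $f^n$ converges to $\int F\,d\theta$ and that $I(f^n)\to0$.

This holds for every choice of the $f^n$, so $\mathcal D_T(J_n,f_0^n)\to0$. Since $\eta$ and $\delta$ were arbitrarily small, density follows. The convergence statement is Theorem \ref{thm:incl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:land}]
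Lemma \ref{lem:uniq} is unchanged when a continuous function is added to the field. Lemma \ref{lem:stab} is unchanged when uniformly convergent continuous functions are added to the fields. Since $\M$ is compact, $h\mapsto\sup_{f_0}\mathcal D_T$ is upper semicontinuous. It remains to show that it takes arbitrarily small values near any $h$.

On $\T^d\times\T^p$ use the kernel $J(u)$ and the shift
\[
\mathbf h(u,\theta)=h(u)+b\sum_jw_j\cos2\pi\theta_j,\qquad b>0 .
\]
The convolution with $J$ does not depend on $\theta$. By Lemma \ref{lem:dens} and (BV), every solution satisfies (AL), whatever its initial profile.

Put $h_n=\mathbf h\circ\iota_n$, so that $\|h_n-h\|_\infty\le pb$. Take any initial profiles $f_0^n$, and any two solutions for each pair $(h_n,f_0^n)$. After transport by $\iota_n$, both converge along a subsequence to solutions of the enlarged problem with the same initial profile. By Lemma \ref{lem:uniq} these limits coincide and have $I=0$. Hence $\sup_{f_0}\mathcal D_T\to0$ along $h_n$, and Baire's theorem applies.
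\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}\label{app:fail}

Let $J'$ be $\nu$-H\"older with $0<\nu\le1$, and put $\vartheta=1/(1+\nu)<1$. Write $m_t=m_{\sigma_t}$, extended to all $u\in\T^d$ by the same formula, and put $Z=\sum_yJ(y)$. We take $\gamma$ so small that $N/2\le Z\le2N$. For $t\le6$ define
\[
\Psi_t(u)=e^t\ell(m_t(u)),\qquad\Phi_t(u)=\frac{e^t}Z\sum_yJ(u-y)\,\ell\big(B(m_t(y))\big).
\]
These functions depend only on $u_1$.

\medskip\noindent\underline{\textbf{The Feedback}}

\medskip\noindent The payoffs \eqref{eq:game} give the following facts.
\begin{itemize}
\item $|\ell(B(m))|\le1$ always, and $\ell(B(m))=0$ if $\ell(m)<0$.
\item If $m_*>1/40$, then $\ell(B(m))\le0$, with value $-1$ when $\ell(m)>0$.
\item If $m_*<1/40$, then $\ell(B(m))\ge0$, with value $1$ when $\ell(m)>0$.
\end{itemize}

The functions $\Psi_t$ are bounded in $C^{1,\nu}$, uniformly in $\gamma$ and $\sigma$. Suppose that $\Psi_t(x)>0$ at a site $x$. On the side of $x_1$ where $\Psi_t'(x)(y_1-x_1)\ge0$, we have $\Psi_t(y)\ge\Psi_t(x)-C|y_1-x_1|^{1+\nu}$. So $\Psi_t>0$ on an interval of length $c\Psi_t(x)^\vartheta$ with endpoint $x_1$.

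We choose $c$ so small that this length is less than $1/2$ and $J(x-y)\ge J(0)/2$ on the interval. At least $cN\Psi_t(x)^\vartheta$ sites have their first coordinate in it. Hence there is $c_0>0$, depending only on $J$, such that at every site
\begin{equation}\label{eq:feed}
\begin{aligned}
\Phi_t&\le-c_0(\Psi_t)_+^\vartheta&&\text{if $m_t(y,*)>1/40$ for all sites }y,\\
\Phi_t&\ge c_0(\Psi_t)_+^\vartheta&&\text{if $m_t(y,*)<1/40$ for all sites }y .
\end{aligned}
\end{equation}
Also, $\Phi_t\equiv0$ if $\Psi_t<0$ at all sites.

Define $\alpha_0$ by $\alpha_0^{1-\vartheta}=(1-\vartheta)c_0$, and let
\[
\mathcal O=\Big\{f_0:\ \tfrac14<J*f_0(u,*)<\tfrac12\ \text{ for all }u,\quad0<\max_u\ell(J*f_0(u))<\alpha_0\Big\}.
\]
This set is weakly open. It contains the constant profile $(\frac13+y)e_*+(\frac23-y)e_{1\mathrm E}$ for small $y>0$.

\medskip\noindent\underline{\textbf{Change of Measure}}

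\medskip\noindent For $0<\eta\le1/4$, let $\PP^\pm$ be the law of the process in which agents using $*$ revise at rate $1\mp\eta$ instead of $1$. No agent ever adopts $*$. So only the first revision times of at most $N$ agents are affected, and
\begin{equation}\label{eq:LR}
\EE\Big[\Big(\frac{d\PP^\pm}{d\PP}\Big)^2\Big]\le\Big(\frac{(1\mp\eta)^2}{1\mp2\eta}\Big)^N\le e^{2N\eta^2}.
\end{equation}

Under $\PP^\pm$ we have $\Psi_t=Y_t+R_t$, where $R$ is a martingale with $R_0=0$, and
\begin{equation}\label{eq:Y}
\partial_tY_t=\Phi_t\pm\eta W_t,\qquad
W_t(u)=\frac{e^t}Z\sum_{y:\,\sigma_t(y)=*}J(u-y)\big(2-\ell(B(m_t(y)))\big).
\end{equation}
In particular $W_t(x)\ge e^tm_t(x,*)$.

As an $H^1(\T)$-valued martingale, $R$ has jumps of norm at most $C/N$, occurring at total rate at most $2N$. Doob's inequality and the embedding $H^1(\T)\subset C(\T)$ give a constant $C_0$, independent of $\eta$, such that
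\[
\PP^\pm\Big\{\sup_{t\le6}\|R_t\|_\infty>\rho\Big\}\le\frac14,\qquad\rho=C_0N^{-1/2}.
\]
Now set $\eta=11\rho$, which is at most $1/4$ for large $N$.

The same martingale estimate shows that $e^tm_t(u,*)\to J*f_0(u,*)$ in $\PP^\pm$-probability, uniformly in $u$ and $t\le6$. For large $N$, the following event $\Omega$ therefore has probability at least $1/2$ under both $\PP^+$ and $\PP^-$:
\[
\|R_t\|_\infty\le\rho\ \text{ and }\ \tfrac15<e^tm_t(x,*)<\tfrac35\ \text{ for all }t\le6,\ x;\qquad0<\max_x\Psi_0(x)<\alpha_0 .
\]
Here and below $x$ ranges over the sites. On $\Omega$, the first line of \eqref{eq:feed} applies on $[0,2]$ and the second on $[4,6]$, because $\frac15e^{-2}>\frac1{40}>\frac35e^{-4}$. Moreover $\eta W_t\ge\frac{11}5\rho$, and $\Phi_t\equiv0$ whenever $\max_xY_t(x)<-\rho$.

\medskip\noindent\underline{\textbf{The Two Outcomes}}

\medskip\noindent Work on $\Omega$ under $\PP^-$. At every site, on $[0,2]$,
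\[
\partial_tY\le-c_0(Y-\rho)_+^\vartheta-\tfrac{11}5\rho .
\]
Since $Y_0<\alpha_0$, the choice of $\alpha_0$ gives $Y_1\le\rho$, and then $Y_2\le-\frac65\rho$. As long as $\max_xY_t<-\rho$, we have $\Phi_t\equiv0$ and every $Y_t(x)$ decreases. So this inequality persists up to time $6$, and $\max_x\Psi_6(x)<0$.

Now work on $\Omega$ under $\PP^+$. Every $Y_t(x)$ increases whenever $\max_xY_t<-\rho$. Since $\max_xY_0>0$, it follows that $\max_xY_t\ge-\rho$ for all $t\le6$. Choose a site $x$ with $Y_4(x)\ge-\rho$. At this site, on $[4,6]$,
\[
\partial_tY\ge c_0(Y-\rho)_+^\vartheta+\tfrac{11}5\rho .
\]
Hence $Y_5>\rho$, and then $Y_6\ge\rho+\alpha_0$. Thus $\max_x\Psi_6(x)\ge\alpha_0$.

By \eqref{eq:LR} and the Cauchy--Schwarz inequality, each of the events
\[
\{\max_x\Psi_6(x)<0\}\qquad\text{and}\qquad\{\max_x\Psi_6(x)\ge\alpha_0\}
\]
has $\PP$-probability at least $\frac14e^{-242C_0^2}$ for all large $N$. If $\pi^\gamma_6$ had a deterministic limit along a subsequence, then $\max_x\Psi_6(x)$ would converge in probability to a constant along it. This is a contradiction. \qed

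\subsection{Proof of Theorem \ref{thm:rate}}

Uniqueness is Lemma \ref{lem:uniq}. For the estimate we couple the process to independent chains, as \citet{HK} do for Lipschitz rates. Constants depend only on $d$, $r$, $M$, $J$, $T$ and $\int K$.

Let the $U_x$ be independent and uniform on the cells $x+[0,\gamma)^d$. Given these points, let the $\xi_t(x)$ be independent Markov chains with initial laws $f_0(U_x)$ and rates $q_t(U_x)$. The conditional law of $\xi_t(x)$ is then $f_t(U_x)$.

Set $\sigma_0=\xi_0$, and drive both processes by the same Poisson processes on $[0,T]\times[0,M]$, one for each pair $(x,k)$. An agent jumps to $k$ when the second coordinate of a point lies below its current rate. The $U_x$ are included in the initial $\sigma$-field.

\medskip\noindent\underline{\textbf{The Independent System}}

\medskip\noindent Let $\mathcal G$ consist of $g$ and the functions $(u',i)\mapsto J(u-u')\mathbf 1_{\{i=k\}}$, for $u\in\T^d$ and $k\in S$. Put
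\[
Z_t=\sup_{s\le t}\ \sup_{\psi\in\mathcal G}\Big|\frac1N\sum_x\psi(U_x,\xi_s(x))-\langle f_s,\psi\rangle\Big| .
\]
The expression inside the absolute value has mean zero.

We claim that $\EE Z_T\le CN^{-1/2}$. Write $e_{\xi_t(x)}$ as its initial value, plus $\int_0^te_{\xi_s(x)}q_s(U_x)\,ds$, plus a martingale. Apply Minkowski's inequality to the integral and Doob's inequality to the martingale. It then suffices to bound in $L^2$ quantities of the form
\[
\sup_{\psi\in\mathcal G}\Big|\frac1N\sum_x\big(\psi(U_x,\cdot)\cdot V_x-\EE[\psi(U_x,\cdot)\cdot V_x]\big)\Big|,
\]
where the pairs $(U_x,V_x)$ are independent and $\EE|V_x|^2\le C$.

Symmetrize with random signs, and condition on the pairs. The resulting process, indexed by $u\in\T^d$, has sub-Gaussian values at scale $\Sigma=CN^{-1}(\sum_x|V_x|^2)^{1/2}$ and sub-Gaussian increments at scale $\Sigma|u-u'|$. Dudley's entropy bound gives $L^2$ norm at most $C\Sigma$ for its supremum \citep[Sections 2.2 and 2.3]{VW}. This proves the claim.

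Changing one pair $(U_x,\xi_\cdot(x))$ changes $Z_T$ by at most $C/N$. The bounded differences inequality now yields
\begin{equation}\label{eq:Z}
\PP\{Z_T>z\}\le Ce^{-Nz^2/C}\qquad(z>0).
\end{equation}

\medskip\noindent\underline{\textbf{The Discrepancies}}

\medskip\noindent Let $D_t$ be the fraction of sites at which $\sigma$ and $\xi$ have differed by time $t$. Since $J$ is Lipschitz, for every $u$ in the cell of $x$, both $m_{\sigma_t}(x)$ and $J*f_t(U_x)$ are at distance less than $\epsilon_t=C(D_t+Z_t+\gamma)$ from $J*f_t(u)$.

A first discrepancy at $x$ therefore appears at rate at most $r\,\omega(J*f_t(u),\epsilon_t)$, for every such $u$. Average over the cell, sum over $x$, and use (AL). The counting process $ND_t$ has intensity at most $rNK(t)\epsilon_t$.

Fix $z\ge\gamma$, and stop when $Z_t$ first exceeds $z$. Until then $Y_t=N(D_t+2z)$ has unit jumps, with intensity at most $K_1(t)Y_t$, where $K_1=CK$. Put $\lambda(t)=\exp(-2\int_0^tK_1)$. Since $e^\lambda-1\le2\lambda$ on $[0,1]$, the stopped process $\exp(\lambda(t)Y_t)$ is a supermartingale. Its initial value is $e^{2Nz}$, so
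\begin{equation}\label{eq:D}
\PP\{\lambda(T)D_T>3z,\ Z_T\le z\}\le e^{-Nz}.
\end{equation}

Finally, $\sup_{t\le T}|\langle\pi^\gamma_t-f_t,g\rangle|\le2D_T+Z_T+C\gamma$. Combining \eqref{eq:Z} and \eqref{eq:D}, with $z$ a small multiple of $\epsilon$, proves the theorem for $\epsilon\le2$. For $\epsilon>2$ the event is empty. \qed

\subsection{Proof of Proposition \ref{prop:two}}

Equation \eqref{eq:two} follows from \eqref{eq:incl} with $b=(1-p)q(2,1)+p(1-q(1,2))$.

(a) Let $p$ and $p'$ be solutions with $p'_0-p_0\ge\eta>0$. As long as $J*p'>J*p$ everywhere, we have $b'\ge b$, and hence $p'_t-p_t\ge\eta e^{-t}$. The function $J*(p'-p)$ is continuous in $(t,u)$, so it cannot reach zero for a first time. The inequality therefore holds at all times.

For each admissible $y$, choose a solution $p^y$ starting from $p_0+y$. The function $y\mapsto\int_0^T\!\int p^y_t\,du\,dt$ is increasing, so it is continuous outside a countable set. Every solution starting from $p_0+y$ lies between $p^{y-\eta}$ and $p^{y+\eta}$. Letting $\eta\downarrow0$ gives uniqueness at each interior continuity point. Now take the union of the exceptional sets over integers $T$.

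(b) The kernel is even, because its Fourier coefficients are real. Let $w=p-p'$ be the difference of two solutions with the same initial profile. Since $\beta<0$, we have $(b-b')\,J*w\le0$ pointwise. Thus
\[
\frac d{dt}\langle w,J*w\rangle=2\langle b-b',J*w\rangle-2\langle w,J*w\rangle\le0 .
\]
The quadratic form is strictly positive definite and vanishes at $t=0$, so $w=0$. \qed

\end{document}
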